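# The van Kampen complex inside thick geometric lattices and spherical buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tancer and Vorwerk proved that the $d$-dimensional order complex of a finite thick geometric lattice does not embed in $\mathbb R^{2d}$. They proved the same for several families of finite thick buildings and conjectured it for all of them. We give a short proof of both theorems and of the conjecture. In each setting we find $2^{d+1}$ spheres whose union is homeomorphic to the $(d+1)$-fold join of three points.

## 1. Introduction

Throughout, $d\ge1$ and $n=d+1$. (For $d=0$ the results are trivial.) We identify a simplicial complex with its geometric realization.

Let $K_n$ be the join of $n$ three-point sets. Thus $K_2$ is the complete bipartite graph $K_{3,3}$. Our only topological input is the following classical theorem, whose short proof is recalled in the appendix.

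**Theorem (van Kampen, Flores [vK, Fl]).** *$K_n$ does not embed in $\mathbb R^{2n-2}=\mathbb R^{2d}$.*

A *geometric lattice* $L$ is an atomistic semimodular lattice of finite rank. Its elements of rank 2 are called *lines*. It is *thick* if every interval of length two has at least three elements besides its endpoints. In particular, every line of a thick lattice lies above at least three atoms. We write $\Delta(\bar L)$ for the complex of chains in $L\setminus\{\hat0,\hat1\}$.

A building is *thick* if every panel (codimension-one face) lies in at least three chambers. It is *spherical* if its apartments are finite, so every finite building is spherical.

**Theorem A.** *Let $L$ be a geometric lattice of rank $d+2$ with an atom $p$ such that every line above $p$ lies above at least three atoms. Then $\Delta(\bar L)$ has a subcomplex homeomorphic to $K_{d+1}$, and so does not embed in $\mathbb R^{2d}$. In particular, this holds for every thick geometric lattice of rank $d+2$.*

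**Theorem B.** *Every thick spherical building of dimension $d$ has a subcomplex homeomorphic to $K_{d+1}$, and so does not embed in $\mathbb R^{2d}$.*

### Previous results

Tancer and Vorwerk [TV, Theorem 6.1] proved non-embeddability for finite thick geometric lattices. They construct a possibly non-injective map from $K_n$ that keeps disjoint faces apart, and then apply the van Kampen obstruction. The construction has four parts:

- a vector configuration over $\mathbb F_q$ for $q\ge3$;
- a different configuration over $\mathbb F_2$, checked in four cases;
- the structure theorem for modular geometric lattices;
- an induction for non-modular lattices.

I know of no other proof for general thick geometric lattices.

They also proved non-embeddability for finite thick buildings that have dimension 1, have type $A$, or have type $B$ and come from an alternating or Hermitian form [TV, Theorem 7.1]. Each family is treated separately. They conjectured the result for all finite thick buildings [TV, Conjecture 8.1].

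Schreve [Sch] proved the conjecture whenever the complex opposite some chamber has nonzero top homology mod 2, using the obstruction computation of [ADOS]. This covers buildings in which every panel lies in an odd number of chambers, and sufficiently thick buildings. He left open whether the hypothesis always holds. Wagner and Wild [WW] proved the conjecture for sufficiently thick buildings by coboundary expansion. They also obtained lower bounds on crossing numbers, which we do not address.

### What is new

Theorems A and B contain both main theorems of [TV]. Theorem B also proves their conjecture, which to my knowledge was open in general.

The proofs are simpler because they find an actual copy of $K_n$. They use no obstruction theory, no structure or classification theorem, no ground field, and no division into cases by modularity, type or thickness. Sections 2 and 3 are the complete proof for lattices.

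Several ideas have antecedents.

- The configuration of [TV] for $q\ge3$ also lies on concurrent lines, but it needs four points on each line. We need only three, because one vertex of each triple of $K_n$ becomes a hyperplane instead of a point.
- Mühlherr suggested that root groups might produce a subdivided join inside a building [TV, Section 8].
- Viewing an apartment as an octahedral sphere cut out by $n$ walls appears in [Sch], where the walls are those of a chamber.
- Bensaid and Nguyen [BN] embed products of trees in Euclidean buildings using the union of the flats that contain a suitable simplex at infinity. Step 1 in Section 4 is a form of their Proposition 3.1. We prove it with a Coxeter element in place of their maximality argument.

## 2. Gluing $2^n$ spheres

Call a finite geometric simplicial complex $\Sigma\subset\mathbb R^n\setminus\{0\}$ an *orthant sphere* if every ray from the origin meets it exactly once and each of its simplices lies in a closed orthant.

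**Lemma.** *Let $\Sigma$ be an orthant sphere and $X$ a simplicial complex. Let $f_\varepsilon\colon\Sigma\to X$, for $\varepsilon\in\{0,1\}^n$, be simplicial maps such that, for all vertices $x,y$ and all $\varepsilon,\eta$,*

$$
f_\varepsilon(x)=f_\eta(y)\iff x=y\ \text{ and }\ \varepsilon_i=\eta_i\text{ for every } i \text{ with }x_i>0. \tag{$*$}
$$

*Then the subcomplex $\bigcup_\varepsilon f_\varepsilon(\Sigma)$ is homeomorphic to $K_n$.*

*Proof.* We first extend $(*)$ to all points $x,y\in\Sigma$. Distinct vertices have distinct images, even under different maps. Comparing barycentric coordinates, we see that $f_\varepsilon(x)=f_\eta(y)$ if and only if $x=y$ and $f_\varepsilon(v)=f_\eta(v)$ for every vertex $v$ of the smallest simplex containing $x$. That simplex lies in an orthant, so $x_i>0$ if and only if $v_i>0$ for one of its vertices. Hence $(*)$ holds for all points.

Name the $i$-th triple of vertices of $K_n$ as $u_i^0,u_i^1,w_i$, and define $q_\varepsilon\colon\Sigma\to K_n$ by

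$$
q_\varepsilon(x)=\frac1{|x_1|+\dots+|x_n|}\Big(\sum_{x_i>0}x_i\,u_i^{\varepsilon_i}+\sum_{x_i<0}|x_i|\,w_i\Big).
$$

These maps are continuous and their images cover $K_n$. They also satisfy $(*)$, because $q_\varepsilon(x)$ records exactly the ray through $x$ and those $\varepsilon_i$ with $x_i>0$.

So $K_n$ and $\bigcup_\varepsilon f_\varepsilon(\Sigma)$ are Hausdorff images of the compact space $\Sigma\times\{0,1\}^n$ under continuous maps with the same fibres. They are therefore homeomorphic. ∎

## 3. Geometric lattices: proof of Theorem A

**The sphere.** Let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$ and put $e_0=-(e_1+\dots+e_n)$. Let $\Sigma$ be the barycentric subdivision of the boundary of the simplex $\operatorname{conv}(e_0,\dots,e_n)$. Its vertices correspond to the nonempty proper subsets $I\subset\{0,\dots,n\}$, and its simplices to chains of subsets.

The $i$-th coordinate of the vertex $I$ is positive exactly when $i\in I$ and $0\notin I$. It is negative exactly when $0\in I$ and $i\notin I$. Both cannot occur in one chain, so $\Sigma$ is an orthant sphere.

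**The maps.** The lattice $L$ has rank $n+1$, and joining with an atom raises the rank by at most one. So we can greedily choose atoms $a_1^0,\dots,a_n^0$ with

$$p\vee a_1^0\vee\dots\vee a_n^0=\hat1 .$$

Let $a_i^1$ be a third atom below the line $\ell_i=p\vee a_i^0$. Any two of $p,a_i^0,a_i^1$ have join $\ell_i$.

For $\varepsilon\in\{0,1\}^n$, put $b_0^\varepsilon=p$ and $b_i^\varepsilon=a_i^{\varepsilon_i}$ for $i\ge1$. Define

$$
f_\varepsilon(I)=\bigvee_{i\in I}b_i^\varepsilon .
$$

The $n+1$ atoms $b_i^\varepsilon$ have join $\ell_1\vee\dots\vee\ell_n=\hat1$, so none of them lies below the join of the others. Thus $f_\varepsilon$ sends nonempty proper subsets into $L\setminus\{\hat0,\hat1\}$. It preserves order, so it is a simplicial map $\Sigma\to\Delta(\bar L)$.

**Checking $(*)$.** The element $z=f_\varepsilon(I)$ determines $I$ without reference to $\varepsilon$:

$$
0\in I\iff p\le z,\qquad\qquad i\in I\iff \ell_i\le z\vee p\quad(i\ge1).
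$$

If $0\in I$, then $z=p\vee\bigvee_{i\in I\setminus\{0\}}\ell_i$ does not depend on $\varepsilon$.

If $0\notin I$, then $z$ depends only on the $\varepsilon_i$ with $i\in I$. It also determines them: $z$ lies above $a_i^{\varepsilon_i}$, and it cannot lie above both $a_i^0$ and $a_i^1$, since then $p\le\ell_i\le z$.

This is exactly $(*)$, and the Lemma proves Theorem A. ∎

**Example.** In a projective plane, including the Fano plane, the construction gives a subdivided $K_{3,3}$ with sides $\{a_1^0,a_1^1,\ell_2\}$ and $\{a_2^0,a_2^1,\ell_1\}$. Each point $a_i^j$ is adjacent to $\ell_i$. The points $a_1^j$ and $a_2^k$ are connected through the line they span. The lines $\ell_1$ and $\ell_2$ are connected through $p$.

## 4. Buildings: proof of Theorem B

Let $\Delta$ be a thick spherical building of dimension $d$. Its Weyl group is a finite reflection group of $\mathbb R^n$. The reflecting hyperplanes, or *walls*, cut $\mathbb R^n$ into simplicial cones. Taking the unit vectors on their extreme rays as vertices realizes the Coxeter complex $\Sigma$ as a complex that meets every ray from the origin once.

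A *root* is the part of $\Sigma$ in a closed half-space bounded by a wall. A *chart* is a type-preserving isomorphism from $\Sigma$ onto an apartment of $\Delta$.

We use two textbook facts [AB, Chapters 3–4]. They hold in every spherical building, thick or not, and their proofs are recalled in the appendix.

> **(F1)** If charts $f,g$ agree on a chamber, then $f(x)=g(y)$ implies $x=y$, and $\{x: f(x)=g(x)\}$ is an intersection of roots. (The intersection of no roots is $\Sigma$.)
>
> **(F2)** Let $P,Q$ be adjacent chambers of $\Sigma$, and let $\alpha$ be the root containing $P$ but not $Q$. Let $f$ be a chart and $D\ne f(P)$ a chamber containing the panel $f(P\cap Q)$. Then some chart agrees with $f$ on $\alpha$ and sends $Q$ to $D$.

**Step 1: the sphere.** *There are linear coordinates $x_1,\dots,x_n$ on $\mathbb R^n$ such that the sets $\alpha_i=\{x\in\Sigma:x_i\le0\}$ are roots, and no other root contains $N=\alpha_1\cap\dots\cap\alpha_n$.*

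Fix a chamber $C$. Let $s_1,\dots,s_n$ be the reflections in its walls, with normal vectors $r_1,\dots,r_n$. The gallery

$$C,\quad s_1C,\quad s_1s_2C,\quad\dots,\quad C'=s_1\cdots s_nC$$

crosses $n$ walls, whose normal vectors are

$$s_1\cdots s_{i-1}r_i\ \in\ r_i+\operatorname{span}(r_1,\dots,r_{i-1}).$$

These vectors are linearly independent. So the $n$ walls are distinct, and they are exactly the walls separating $C$ from $C'$. Take them as the coordinate hyperplanes, with signs chosen so that $C\subseteq N$.

All coordinates are nonnegative on $C'$, so also $-C'\subseteq N$. A root containing $N$ contains $C$ and $-C'$, so its wall separates $C$ from $C'$. It is therefore one of the $\alpha_i$, as claimed.

In these coordinates $\Sigma$ is an orthant sphere, since the coordinate hyperplanes are walls.

**Step 2: the maps.** For each $i$, take a point of $N$ that lies on the wall $x_i=0$ and on no other wall. It lies in two adjacent chambers. One of them, $P_i$, is in $N$. The other, $Q_i$, is in every $\alpha_j$ except $\alpha_i$.

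Fix a chart $f$. By thickness, the panel $f(P_i\cap Q_i)$ lies in two distinct chambers $D_i^0,D_i^1$ other than $f(P_i)$.

Given $\varepsilon\in\{0,1\}^n$, start with $f$ and apply (F2) for $i=1,\dots,n$ in turn, sending $Q_i$ to $D_i^{\varepsilon_i}$. The $i$-th application changes nothing on $\alpha_i$, which contains $N$ and all $Q_j$ with $j\ne i$. We obtain a chart $f_\varepsilon$ with

$$
f_\varepsilon|_N=f|_N\qquad\text{and}\qquad f_\varepsilon(Q_i)=D_i^{\varepsilon_i}\ \text{ for all }i .
$$

**Step 3: checking $(*)$.** The charts $f_\varepsilon$ and $f_\eta$ agree on $N$. By (F1), $f_\varepsilon(x)=f_\eta(y)$ forces $x=y$. By (F1) and Step 1, the set where they agree is $\bigcap_{i\in J}\alpha_i$ for some $J\subseteq\{1,\dots,n\}$.

This set contains $Q_i$ exactly when $i\notin J$. On the other hand, since charts preserve types, $f_\varepsilon$ and $f_\eta$ agree on $Q_i$ exactly when $\varepsilon_i=\eta_i$. Hence $J=\{i:\varepsilon_i\ne\eta_i\}$.

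So $f_\varepsilon(x)=f_\eta(x)$ if and only if $x_i\le0$ whenever $\varepsilon_i\neq\eta_i$. This is $(*)$, and the Lemma proves Theorem B. ∎

## Appendix: the standard facts used

Nothing here is new. The proofs are included to show how little the argument imports.

**The van Kampen–Flores theorem.** This is the usual Borsuk–Ulam argument; see [Ma, Chapter 5]. Realize $K_n\subset(\mathbb R^3)^n$ with the standard basis vectors as vertices. The cone $T=\mathbb R_{\ge0}K_n$ consists of the nonnegative vectors with at most one nonzero entry in each block of three. An embedding $h\colon K_n\to\mathbb R^{2n-2}$ would give a continuous injection

$$H\colon T\to\mathbb R^{2n-1},\qquad H(\lambda x)=(\lambda,\lambda h(x))\quad(\lambda\ge0,\ x\in K_n).$$

Let $V\subset(\mathbb R^3)^n$ be the $2n$-dimensional space of vectors whose blocks each sum to zero. For $t\in V$, subtract from each entry the median of its block to get $t'$, and let $u(t)\in T$ be the positive part of $t'$. Then $u$ is continuous, and $u(t)-u(-t)=t'\ne0$ for $t\ne0$. So $H\circ u$ maps the unit sphere $S^{2n-1}\subset V$ to $\mathbb R^{2n-1}$ and identifies no antipodal pair. This contradicts the Borsuk–Ulam theorem. ∎

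For (F1) and (F2) we use the building axioms (a) and three basic results (b)–(d), all from [AB, Chapters 3–4].

- **(a)** Any two simplices lie in an apartment. Two apartments containing both are related by an isomorphism fixing both pointwise.
- **(b)** An apartment containing a chamber and a simplex contains every minimal gallery between them.
- **(c)** A gallery is minimal if and only if its type is a reduced word.
- **(d)** A convex chamber subcomplex of a Coxeter complex is an intersection of roots.

**Proof of (F1).** Suppose that $f,g$ agree on a chamber $C$ and that $f(x)=g(y)$. By (a), some isomorphism $f(\Sigma)\to g(\Sigma)$ fixes $f(C)$ pointwise and fixes $f(x)$. An isomorphism of apartments is determined by its restriction to one chamber, so this one is $gf^{-1}$. Thus $g(x)=f(x)=g(y)$, and $x=y$.

It follows that $f$ and $g$ agree exactly on $f^{-1}(f(\Sigma)\cap g(\Sigma))$. By (b) and (c) this is a convex chamber subcomplex, and (d) applies. ∎

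**Proof of (F2).** Every wall except that of $\alpha$ separates $P$ from $-Q$. So the minimal galleries from $P$ to $-Q$ cover $\alpha$, and each stays minimal when $Q$ is put in front. By (c), the image of each under $f$ stays minimal when $D$ is put in front.

By (b), an apartment containing $D$ and $f(-Q)$ therefore contains $f(\alpha)$. Take the chart onto this apartment that agrees with $f$ on $P$. It sends $Q$ to $D$, and it agrees with $f$ on $\alpha$ by the first assertion of (F1). ∎
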